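\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
\textbf{Isospectral inflationary $f(R)$ cosmologies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

An $f(R)$ Lagrangian can be reconstructed so as to reproduce the expansion driven by an inflaton in General Relativity. This paper determines when it also reproduces the primordial spectra. We consider flat backgrounds, linear perturbations in the Bunch--Davies state and Lagrangians with $f'>0$ and $f''>0$, and we make no slow-roll approximation. The tensor spectra of the two theories are never proportional. The scalar spectra are proportional precisely on a one-parameter family of expansion histories, which we construct. All members but one start from a steep hilltop. The remaining one has $V=\frac12m^2\phi^2+O(1)$ and $f=R+R^2/(12m^2)+O(1)$. For histories with no ultra-slow-roll stage in the remote past, we also find a necessary and sufficient condition for the scalar spectra to agree up to a bounded factor. The results are compared with the measured spectral index $n_s$ and the limit on the tensor-to-scalar ratio $r$.

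\medskip
\noindent $keywords:$ $f(R)$ gravity; reconstruction; inflation; primordial spectra\\
$PACS:$ 04.50.Kd, 98.80.Cq, 02.30.Zz

\section{Introduction}

Inflation \cite{guth} can be driven by a scalar field in General Relativity (GR), or by the extra degree of freedom of $f(R)$ gravity \cite{staro,dft}. In both cases one may prescribe the scale factor and work back to the theory. This was done for the potential by Ellis and Madsen \cite{em}, and for $f(R)$ in many ways \cite{shs,nos,cgd}. Sami, Ntahompagaze and Abebe \cite{sna} combined the two constructions. They took exact solutions with a scalar field and radiation, set $f'=1+\phi$, and constrained the resulting Lagrangians with the values of $n_s$ and $r$ computed from the potential $V(\phi)$. Such a procedure presupposes that the $f(R)$ model shares both the expansion and the spectra of the scalar field model.

Each requirement can be met separately. The methods of \cite{shs,nos,cgd} match the expansion. Brooker, Odintsov and Woodard \cite{bow} match the spectra by a conformal transformation, which changes the expansion. They also stress that the usual slow-roll formulae fail when applied to the Jordan-frame geometry. Recent work obtains the $f(R)$ spectra from that geometry through high-order expansions \cite{ks,piva}. It is also well known that quadratic inflation and the Starobinsky model both have nearly constant $\dot H$ and $n_s\simeq1-2/\cN$, where $\cN$ counts the remaining e-folds \cite{dft}. To our knowledge, it has not been determined when the two requirements can hold together.

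In this work we solve that problem for flat backgrounds. Theorem \ref{t1} shows that the tensor spectra never have the same shape, and it constructs all pairs of models whose scalar spectra do. The coincidence between quadratic and Starobinsky inflation turns out to have an exact completion, and this is the only such pair that is slowly rolling in the remote past. Theorem \ref{t2} shows that the conclusion is robust. Under a mild condition, agreement of the scalar spectra up to a bounded factor already forces one of the two types of expansion found in Theorem \ref{t1}. The spectral tools are classical, and inverse scattering has been applied to inflation before \cite{hhj,mh}. The two classifications are the new results.

Section \ref{s2} collects the field equations, and Section \ref{s3} solves them for the two expansion laws of \cite{sna}. Section \ref{s4} describes the perturbations. Exact and approximate agreement of the spectra are treated in Sections \ref{s5} and \ref{s6}. Section \ref{s7} makes contact with observations and Section \ref{s8} concludes.

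\section{Background description}\label{s2}

We set $8\pi G=1$ and take a Friedmann--Lema\^itre--Robertson--Walker metric with $H=\dot a/a$, spatial curvature $K=\kappa/a^2$ and radiation density $\mu_r=M/a^4$. In GR, the scalar field that supports a given $a(t)$ is determined by \cite{em}
\begin{equation}\label{gr}
\dot\phi^2=2K-2\dot H-\tfrac43\mu_r,\qquad V=3H^2+2K+\dot H-\tfrac13\mu_r .
\end{equation}
In $f(R)$ gravity with radiation only, put $F=f'(R)$, where $R=6(\dot H+2H^2+K)$. The field equations are \cite{dft}
\begin{align}
&f=2\mu_r+6(\dot H+H^2)F-6H\dot F,\label{fr1}\\
&\ddot F-H\dot F+2(\dot H-K)F=-\tfrac43\mu_r .\label{fr2}
\end{align}
Differentiating Eq.~\eqref{fr1} shows that, for $H\ne0$, Eq.~\eqref{fr2} is equivalent to $\dot f=F\dot R$. Hence, when $\dot R\neq0$, every solution $F$ of Eq.~\eqref{fr2} defines a Lagrangian through Eq.~\eqref{fr1}, and all Lagrangians admitting $a(t)$ arise in this way. We call a Lagrangian \emph{stable} if $f'>0$ and $f''>0$ on the range of $R$ visited.

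\section{Exponential and linear expansion}\label{s3}

We first settle the background problem for the examples of \cite{sna}. For $a=Ae^{wt}$ and $\kappa=1$, let $\xi=\sqrt2/(wa)$, so that $R=3w^2(4+\xi^2)$. Eq.~\eqref{fr1} becomes $f-d^2f/d\xi^2=\frac12Mw^4\xi^4$, with general solution
\begin{equation}\label{fexp}
f=\frac{M}{18}(R+6w^2)^2-6Mw^4+c_1\cosh\xi+c_2\sinh\xi .
\end{equation}
It is stable for $c_1>0$ and $c_2=0$.

For $a=At$, let $\sigma=1+\kappa/A^2>0$, so that $R=6\sigma/t^2$. Eq.~\eqref{fr1} is the Euler equation $f-2R^2f''/\sigma=MR^2/(18\sigma^2A^4)$, and
\begin{equation}\label{flin}
f=\frac{MR^2}{18\sigma(\sigma-4)A^4}+c_+R^{n_+}+c_-R^{n_-},\qquad n_\pm=\frac{1\pm\sqrt{1+2\sigma}}{2}.
\end{equation}
For $\sigma=4$ the first term is replaced by $-MR^2\ln R/(432A^4)$. On any bounded range of $R$ the solution is stable if $c_-=0$ and $c_+$ is large enough.

The Lagrangians obtained in \cite{sna} are, respectively, a polynomial in $\xi$ with a cubic term and a function containing $R\ln R$. They are not of the forms \eqref{fexp} and \eqref{flin}, even for $M=0$. The rule $f'=1+\phi$ must therefore be replaced by Eq.~\eqref{fr2}.

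\section{Perturbation description}\label{s4}

From now on $\kappa=M=0$, so that the vacuum state can be imposed in the remote past. We write $x\lesssim y$ if $x\le cy$, with a constant $c$ that may depend on the model but not on time or wavenumber. We write $x\asymp y$ if $x\lesssim y\lesssim x$.

\subsection{Histories and their mimics}

Normalize $a=1$ at the final time and let $N=\ln a\in(-\infty,0]$. A subscript $N$ denotes a derivative. Put $\epsilon=-\dot H/H^2$ and $\epsilon_2=\epsilon_N/\epsilon$, so that
\begin{equation}\label{R}
R=6H^2(2-\epsilon),\qquad R_N=-6H^2\epsilon\,(4-2\epsilon+\epsilon_2).
\end{equation}
A \emph{history} is a smooth expansion with $H>0$, $0<\epsilon\le1$ and $\limsup_{N\to-\infty}\epsilon<1$, for which $\epsilon_2$ and $(\epsilon_2)_N$ are bounded. None of these quantities has to be small. Each history is generated by an inflaton through Eq.~\eqref{gr}.

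A \emph{mimic} of a history is a smooth stable Lagrangian that admits it as a vacuum solution, and for which
\[
\delta=-\frac{F_N}{2F}
\]
never equals $0$ or $1$. The last condition says that the curvature perturbation has a finite, nonzero kinetic term. We also define
\begin{equation}\label{defs}
\beta=\frac{\delta}{1-\delta},\qquad u=\frac{\epsilon}{\beta},\qquad G=\frac{\epsilon}{\beta^2}=\frac{u^2}{\epsilon}.
\end{equation}
Eq.~\eqref{fr2} then reads
\begin{equation}\label{ric}
\delta_N=\delta(1+2\delta)-\epsilon(1-\delta)=\delta(1+2\delta-u).
\end{equation}

If $\delta>1$ throughout, then $\delta_N>3$ and $\delta$ reaches $1$ in the past. If $\delta<0$ throughout, stability gives $R_N>0$, hence $\epsilon_2<-2$, and $\epsilon$ is unbounded in the past. Both cases are impossible. Since $\delta_N>0$ for $\delta\ge\frac12$, we conclude that
\[
0<\delta\le\bar\delta\equiv\max\{\delta(0),\tfrac12\}<1 ,\qquad R_N<0 .
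\]
Conversely, if $R_N<0$, any data $F(0)>0$ and $0<\delta(0)<1$ give a mimic. Indeed $\delta_N<0$ at $\delta=0$, so $\delta$ cannot leave $(0,1)$ towards the past. This is the usual freedom of designer models \cite{shs}.

Eq.~\eqref{ric} gives $\delta-\epsilon\le\delta_N\le3\delta-(1-\bar\delta)\epsilon$. For $N\le-1$, the upper bound integrates to $\delta(N)\ge(1-\bar\delta)\int_0^1e^{-3s}\epsilon(N+s)\,ds$. Using the boundedness of $\epsilon_2$, and integrating the lower bound as well, we get
\begin{equation}\label{sq}
\epsilon(N)\lesssim\delta(N)\le e^N\delta(0)+\int_N^0e^{N-s}\epsilon(s)\,ds .
\end{equation}
In particular $u$ is bounded. So are
\begin{equation}\label{gam}
\gamma\equiv(\ln\beta)_N=\frac{1+2\delta-u}{1-\delta},\qquad u_N=u(\epsilon_2-\gamma),
\end{equation}
and hence $\gamma_N$. Another consequence of Eq.~\eqref{ric} is
\begin{equation}\label{FH}
\big(\ln(F/H^2)\big)_N=2(\epsilon-\delta)=2(2\delta^2+\epsilon\delta-\delta_N).
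\end{equation}

\subsection{The four spectra}

Let $\tau=\int_N^0dN/(aH)\in[0,\infty)$ be the conformal time left until the final time. Primes denote $d/d\tau$, except on $f$. Each linear perturbation obeys
\begin{equation}\label{ms}
-v''+qv=k^2v,\qquad q=z''/z,
\end{equation}
for a pump field $z$. With hats for the mimic, the scalar and tensor pump fields are \cite{dft,bow}
\begin{equation}\label{pumps}
z_s=a\sqrt{2\epsilon},\qquad \hat z_s=a\beta\sqrt{6F},\qquad z_t=a/\sqrt8,\qquad \hat z_t=a\sqrt{F/8}.
\end{equation}
All four are positive and bounded, since $(\ln a\sqrt F)_N=1-\delta>0$. For each of them, $\lambda=(\ln z)_N$ and $\lambda_N$ are bounded, and
\[
z'/z=-aH\lambda,\qquad q=(aH)^2\big[\lambda_N+\lambda^2+(1-\epsilon)\lambda\big].
\]
Moreover $\tau aH=\int_N^0\exp\big(-\int_N^s(1-\epsilon)\big)ds$ is bounded, and so is $aH$. Hence there is a constant $B$ with
\begin{equation}\label{B}
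|z'/z|\le B/(1+\tau),\qquad |q|\le B/(1+\tau)^2 .
\end{equation}

The Bunch--Davies mode is $v_k/\sqrt{2k}$, where $v_k\sim e^{ik\tau}$ as $\tau\to\infty$. In terms of the Jost function $J(k)=v_k(0)$, the power spectrum at the final time is
\begin{equation}\label{P}
\cP(k)=\frac{k^2|J(k)|^2}{4\pi^2z(0)^2}.
\end{equation}
For modes that are then far outside the horizon, this is the usual primordial spectrum. The four choices \eqref{pumps} give $\cP_s$, $\hat\cP_s$, $\cP_t$ and $\hat\cP_t$.

Let $S(\tau,k)$ solve Eq.~\eqref{ms} with $S=0$ and $S'=1$ at $\tau=0$. We use three standard facts, valid for real, continuous $q\in L^1(0,\infty)$.
\begin{enumerate}
\item[(a)] For $k>0$, $J$ is continuous and nonzero, and $|J|^2=\lim_{\tau\to\infty}(S'^2+k^2S^2)$. Also $J\to1$ as $k\to\infty$ \cite{teschl}.
\item[(b)] For the Dirichlet operator $-d^2/d\tau^2+q$, the spectral measure associated with $S$ is $2k^2dk/(\pi|J|^2)$ on $k>0$. The rest of the measure comes from eigenvalues $k^2\le0$ \cite{teschl}.
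\item[(c)] For $T>0$, the set $\mathcal B_T$ of functions $h(k)=\int_0^T\psi(\tau)S(\tau,k)\,d\tau$ with $\psi\in L^2(0,T)$ does not depend on $q$. This holds because $S$ is the image of $\sin(k\tau)/k$ under an invertible Volterra operator independent of $k$ \cite{mar,rem}.
\end{enumerate}

\subsection{From the spectrum to the pump field}

Define
\[
I(\tau)=\int_0^\tau z^{-2},\qquad Y=zI,\qquad W(T)=\int_0^TY^2 .
\]
Then $S(\tau,0)=z(0)Y(\tau)$. Since $z$ is bounded, $I\to\infty$. The identity $(1/I)'=-Y^{-2}$ therefore gives
\begin{equation}\label{zY}
z(\tau)=Y(\tau)\int_\tau^\infty Y^{-2}.
\end{equation}
Boundedness of $z$ is what excludes the dual pump fields of Wands \cite{wands}.

There are no negative eigenvalues, because $\int(|\psi'|^2+q|\psi|^2)=\int z^2|(\psi/z)'|^2$ for test functions $\psi$. Zero is not an eigenvalue either, since $1/Y\in L^2(1,\infty)$ implies $Y\notin L^2$. By (b) and Eq.~\eqref{P}, Parseval's identity is
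\[
\int_0^T|\psi|^2d\tau=\frac{1}{2\pi^3z(0)^2}\int_0^\infty|h(k)|^2\frac{k^4dk}{\cP(k)} .
\]
The Cauchy--Schwarz inequality gives $|h(0)|^2\le z(0)^2W(T)\int_0^T|\psi|^2$, with equality for $\psi=Y$. Thus
\begin{equation}\label{chr}
\frac1{W(T)}=\min\Big\{\frac1{2\pi^3}\int_0^\infty|h|^2\frac{k^4dk}{\cP}\;:\;h\in\mathcal B_T,\ h(0)=1\Big\}.
\end{equation}
This is the extremal property of the reproducing kernel in Krein--de Branges theory \cite{rem}. By (c), the trial functions are the same for any two pump fields $z$ and $\hat z$. Therefore
\begin{equation}\label{cmp}
\inf_k\frac{\hat\cP}{\cP}\le\frac{\hat W(T)}{W(T)}\le\sup_k\frac{\hat\cP}{\cP}\qquad\text{for all }T>0 .
\end{equation}
If $\hat\cP=C\cP$ with $C$ constant, then $\hat Y^2=CY^2$, and Eq.~\eqref{zY} gives $z^2=C\hat z^2$. The converse is clear from Eq.~\eqref{P}. We obtain the following form of Marchenko's uniqueness theorem \cite{mar}:
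\begin{equation}\label{uniq}
\hat\cP=C\cP\ \text{ for all }k>0\quad\Longleftrightarrow\quad z^2=C\hat z^2\ \text{ for all }\tau .
\end{equation}

\subsection{From the pump field to the spectrum}

Call $z$ \emph{almost monotone} if there is a constant $D$ with $z(\tau)\le Dz(s)$ whenever $s\le\tau$. In that case $I\le D^2\tau/z^2$.

Write $S=z(0)z\chi$ and $\Pi=z^2\chi'$, so that $\chi(0)=0$, $\Pi(0)=1$ and $\Pi'=-k^2z^2\chi$. As long as $\Pi>0$ we have $\Pi\le1$ and $0\le\chi\le I$, whence $\Pi\ge1-D^2k^2\tau^2/2$. At $\tau_k=1/(Dk)$ this yields
\[
\tfrac12\le\Pi\le1,\qquad 0\le kS\le Dz(0)/z .
\]
Now $S'=(z'/z)S+z(0)\Pi/z$, and $|z'/z|\le BDk$ at $\tau_k$. So $E=S'^2+k^2S^2$ satisfies $E(\tau_k)\asymp z(0)^2/z(\tau_k)^2$.

At larger $\tau$ we use $|E'|=2|qSS'|\le|q|E/k$ and $\int_{\tau_k}^\infty|q|/k\le BD$. These give $|J|^2=E(\infty)\asymp E(\tau_k)$. Finally $z(\tau_k)\asymp z(1/k)$ by Eq.~\eqref{B}. For almost monotone $z$ we have thus shown that
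\begin{equation}\label{hc}
\cP(k)\asymp k^2/z(1/k)^2 .
\end{equation}

\section{Isospectral expansion}\label{s5}

By Eq.~\eqref{uniq}, proportional tensor spectra require constant $F$, which contradicts $\delta>0$. For the scalars, $z_s^2/\hat z_s^2=G/(3F)$, so
\begin{equation}\label{iso}
\hat\cP_s=C\cP_s\quad\Longleftrightarrow\quad G=3CF .
\end{equation}
This holds for some $C$ exactly when $G_N=-2\delta G$. Since $u=G\beta$, Eqs.~\eqref{ric} and \eqref{gam} then close into the planar system
\begin{equation}\label{sys}
\delta_N=\delta(1+2\delta-u),\qquad u_N=\frac{u\,(1+2\delta^2-u)}{1-\delta}.
\end{equation}

\subsection{Solutions of the planar system}

We need the solutions that exist for all negative $N$ with $0<\delta<1$ and $u>0$. Along each of them $G$ increases towards the past, to a limit $g\in(0,\infty]$. We show that each $g$ belongs to exactly one orbit $\Gamma_g$.

\emph{Finite $g$.} Here $\int\delta\,dN<\infty$. For a history, $u=G\beta\lesssim\delta$, so $(\ln\delta)_N-1=2\delta-u$ is integrable and $\delta\sim be^N$ with $b>0$. Near $\delta=0$ the orbit therefore solves
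\[
\frac{dG}{d\delta}=-\frac{2G}{1+2\delta-G\delta/(1-\delta)},\qquad G|_{\delta=0}=g .
\]
This initial value problem is regular, so it has exactly one solution. On that solution $u\to0$ and $\delta_N\sim\delta$ as $\delta\to0$, so it does extend to $N=-\infty$.

\emph{Infinite $g$: uniqueness.} With $G$ as the independent variable,
\[
\frac{d\delta}{dG}=\frac{\delta}{2(1-\delta)}-\frac{1+2\delta}{2G}.
\]
The difference $\Delta=\delta_1-\delta_2$ of two solutions obeys
\[
\frac{d\Delta}{dG}=\Big[\frac{1}{2(1-\delta_1)(1-\delta_2)}-\frac1G\Big]\Delta .
\]
The bracket exceeds $\frac14$ for $G\ge4$. Since $|\Delta|<1$ as $G\to\infty$, we must have $\Delta=0$.

\emph{Infinite $g$: existence.} Consider the strip $1\le u\le1+2\delta^2$, $0<\delta<1$. In it $\delta_N>0$, so orbits are graphs $u(\delta)$. Their slope is positive on the lower edge. It vanishes on the upper edge, which itself has slope $4\delta>0$. Hence the solution $u_n$ with $u_n(1/n)=1$, $n\ge2$, stays in the strip for $1/n\le\delta<1$.

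Orbits do not cross, so the $u_n$ increase with $n$. By continuous dependence they converge to a solution on $(0,1)$ lying in the strip. This solution cannot touch either edge, since it would cross it. Therefore
\begin{equation}\label{strip}
1<u<1+2\delta^2,\qquad 2\delta^2(1-\delta)<\delta_N<2\delta^2 .
\end{equation}
It follows that $\delta\to0$ only as $N\to-\infty$, with $\delta\sim1/(2|N|)$, and that $G=u/\beta\to\infty$. This orbit is $\Gamma_\infty$.

\emph{Stability and exit.} Every $\Gamma_g$ starts in the region $0<u<1+2\delta^2$. It cannot leave through the upper edge, where $u_N=0$ and $\delta_N>0$. In this region $\delta$ and $u$ both increase, and $\epsilon=u\beta$ satisfies
\begin{equation}\label{e2}
\epsilon_2=\frac{2(1+\delta+\delta^2-u)}{1-\delta}>2\delta .
\end{equation}
So $\epsilon$ increases from $0$ and reaches $1$ at a finite $N$. This happens while $\delta<1$, because $u\beta$ would diverge at $\delta=1$. Up to that time, $\epsilon_2$ and $(\epsilon_2)_N$ are bounded, and $R_N<0$ by Eq.~\eqref{R}.

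Now integrate $(\ln H)_N=-\epsilon$ and put $F=G/(3C)$. Eq.~\eqref{ric} holds and $f''=F_N/R_N>0$. Each orbit therefore gives a history and a mimic that satisfy Eq.~\eqref{iso}. In parametric form, with $R$ from Eq.~\eqref{R},
\begin{equation}\label{par}
\phi_N^2=2\epsilon,\qquad V=H^2(3-\epsilon),\qquad f=6H^2F(1-\epsilon+2\delta).
\end{equation}

\subsection{Potential $V(\phi)$ for isospectral models}

For finite $g$ we have $\epsilon\sim gb^2e^{2N}$ and $\epsilon_2\to2$ in the past. Then $H^2=H_0^2(1-\epsilon+o(\epsilon))$ for some $H_0>0$. Measuring $\phi$ from its limiting value gives $\phi^2\sim2\epsilon$, and so
\begin{equation}\label{Vh}
V=H_0^2\big(3-2\phi^2+o(\phi^2)\big),\qquad\phi\to0 .
\end{equation}
This hilltop is too steep for slow roll, since $V_{\phi\phi}/V=-\frac43$ in the leading parabola.

On $\Gamma_\infty$, Eqs.~\eqref{strip} and \eqref{e2} give $\epsilon\sim1/(2|N|)$, $\epsilon_2\to0$ and
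\[
(\ln|\dot H|)_N=\epsilon_2-2\epsilon=\frac{2[\delta^2-(1+\delta)(u-1)]}{1-\delta}=O(N^{-2}).
\]
Hence there is an $m>0$ with
\begin{equation}\label{Hdot}
\dot H=-\tfrac13m^2\big(1+O(\delta)\big),\qquad H^2=|\dot H|/\epsilon\asymp1/\delta .
\end{equation}
Choosing $\dot\phi<0$, we have $dH/d\phi=(-\dot H/2)^{1/2}=m/\sqrt6+O(H^{-2})$. After a shift of $\phi$ this integrates to $H=m\phi/\sqrt6+O(1/\phi)$. Then $V=3H^2+\dot H$ becomes
\begin{equation}\label{Vq}
V=\tfrac12m^2\phi^2+O(1),\qquad\phi\to\infty .
\end{equation}

\subsection{Reconstruction of $f(R)$ for isospectral models}

Rescaling $f$ changes $C$ at will. In particular the two scalar spectra can be made equal. To display the Lagrangian on $\Gamma_\infty$ in a familiar form we take $C=\frac12$, so that $F=2u/(3\beta)$. Eqs.~\eqref{R}, \eqref{par} and \eqref{strip} give
\[
2f-RF=6H^2F(4\delta-\epsilon)=\frac{2u(4-4\delta-u)}{3(2-\epsilon)}\,R=\Big(1-\frac56\delta+O(\delta^2)\Big)R .
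\]
By Eq.~\eqref{Hdot}, $\delta R=4m^2+O(1/R)$. Therefore
\[
\frac{d}{dR}\frac{f}{R^2}=-\frac{2f-RF}{R^3}=-\frac1{R^2}+\frac{10m^2}{3R^3}+O(R^{-4}).
\]
The constant of integration is fixed by $f/R^2\sim F/(2R)\sim1/(3\epsilon R)\to1/(12m^2)$. We find
\begin{equation}\label{fq}
f=R+\frac{R^2}{12m^2}-\frac53m^2+O(1/R),\qquad R\to\infty .
\end{equation}
The results of this section can be summarized as follows.

\begin{theorem}\label{t1}
Consider any history and any mimic of it.
\begin{enumerate}
\item[(i)] The ratio $\hat\cP_t/\cP_t$ is not constant.
\item[(ii)] The ratio $\hat\cP_s/\cP_s$ is constant if and only if $(\delta,u)$ follows one of the orbits $\Gamma_g$, $0<g\le\infty$, of Eq.~\eqref{sys}.
\item[(iii)] Every $\Gamma_g$ is realized by a history and a mimic, and continues until inflation ends at $\epsilon=1$. The pair is unique up to the choice of final time and constant rescalings of $H$ and $f$.
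\item[(iv)] For finite $g$ the potential has the form \eqref{Vh}. For $g=\infty$, with $f$ normalized by $\hat\cP_s=\frac12\cP_s$, the two theories are given asymptotically by Eqs.~\eqref{Vq} and \eqref{fq}.
\end{enumerate}
\end{theorem}

In particular, no mimic has both the scalar spectral shape and the function $r(k)=\cP_t/\cP_s$ of its inflaton model.

\section{Approximately isospectral expansion}\label{s6}

We now ask only that $\hat\cP_s/\cP_s$ stay between two positive constants as $k\to0$. By (a), the ratio is continuous and positive, with a positive limit as $k\to\infty$. So our requirement is the same as $\hat\cP_s\asymp\cP_s$ for all $k$.

We assume that $\epsilon_2\ge-2$ for all sufficiently negative $N$. This excludes ultra-slow-roll in the remote past, but allows arbitrary features in any finite interval. It makes $z_s$ almost monotone. The subscript $s$ is dropped in the next two subsections.

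\subsection{Necessary condition}

Suppose that $\hat\cP\asymp\cP$. Then $\hat W\asymp W$ by Eq.~\eqref{cmp}. We first deduce that $\hat z\asymp z$, for which it suffices to consider $\tau\ge1$.

By Eq.~\eqref{B}, each pump field changes by a bounded factor on $[\tau/2,\tau]$. Hence $\hat I\gtrsim\tau/\hat z^2$, and $d\ln\hat Y/d\ln\tau=\tau\hat z'/\hat z+\tau/(\hat z^2\hat I)$ is bounded. For the almost monotone field $z$ we have in addition
\[
Y\asymp\tau/z,\qquad W\asymp\tau^3/z^2\asymp\tau Y^2,\qquad W(L\tau)\gtrsim L^3W(\tau),
\]
where the last estimate is uniform in $L\ge1$. Since $\hat W\asymp W$, we can fix $L$ so large that $\hat W(L\tau)\ge2\hat W(\tau)$. Then
\[
\tau\hat Y^2\lesssim\hat W(\tau)\le\int_\tau^{L\tau}\hat Y^2\lesssim\tau\hat Y^2 .
\]
So $\hat Y\asymp Y$, and Eq.~\eqref{zY} gives $\hat z\asymp z$. Equivalently, $G\asymp F$.

Put $y=F\beta$, so that $y\asymp u\lesssim1$. By Eq.~\eqref{gam},
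\[
(\ln y)_N=\frac{1+2\delta^2-u}{1-\delta},\qquad F_N=-2(1-\delta)y .
\]
Choose $y_0>0$ such that $y\le y_0$ implies $u\le\frac12$. There are two possibilities.

\emph{(1) $y\le y_0$ at some time.} At all earlier times $(\ln y)_N\ge\frac12$, so $F_N$ is integrable and $F\asymp1$. Then $\int\delta\,dN<\infty$ and $u\asymp\delta$. As in Section \ref{s5}, it follows that $\delta\asymp e^N$. Hence $\epsilon=G\beta^2\asymp a^2$.

\emph{(2) $y>y_0$ at all times.} Then $y\asymp u\asymp1$ and $F\asymp1+|N|$. Therefore $\epsilon\asymp\delta\asymp1/(1+|N|)$. The right side of Eq.~\eqref{FH} has a convergent integral, so $H^2\asymp F$. Hence $-\dot H=\epsilon H^2\asymp1$.

\subsection{Sufficient condition}

Conversely, suppose that $\epsilon\asymp a^2$. Eq.~\eqref{sq} gives $\delta\lesssim e^N$, and the inequality $(\ln\delta)_N\le1+2\delta$ then gives $\delta\gtrsim e^N$. So $F\asymp1\asymp G$.

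Suppose instead that $-\dot H\asymp1$. From $(H^2)_N=2\dot H$ we get $H^2\asymp1+|N|$ and $\epsilon\asymp1/(1+|N|)$. Eq.~\eqref{sq} gives $\delta\asymp\epsilon$, and Eq.~\eqref{FH} gives $F\asymp H^2$. So $F\asymp1+|N|\asymp G$.

In both cases $\hat z\asymp z$. Thus $\hat z$ is almost monotone as well, and Eq.~\eqref{hc} gives $\hat\cP\asymp\cP$. The tensor pump fields are always monotone, so Eq.~\eqref{hc} applies to them directly. We have proved the following.

\begin{theorem}\label{t2}
Consider a history with $\epsilon_2\ge-2$ for all sufficiently negative $N$, and any mimic of it. The ratio $\hat\cP_s/\cP_s$ stays between two positive constants as $k\to0$ if and only if
\[
-\dot H\asymp1\qquad\text{or}\qquad\epsilon\asymp a^2 .
\]
The tensor spectra satisfy $\hat\cP_t/\cP_t\asymp1/F$, with $F$ evaluated at $\tau=1/k$.
\end{theorem}

The criterion involves only the history, so a mismatch cannot be removed by choosing another mimic. In the first alternative $|\dot\phi|\asymp1$ and $H\asymp|t|$ in the remote past. Hence $V\asymp\phi^2$ and $f'\asymp R$ there.

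\subsection{Size of the mismatch}

Suppose that $\epsilon\to0$ and $\epsilon_2\to0$ in the past. Then $\delta\to0$ by Eq.~\eqref{sq}, and Eq.~\eqref{gam} takes the form
\[
(1/u)_N=(1+o(1))/u-(1+o(1)).
\]
This linear equation for $1/u$ is contracting towards the past, so $u\to1$ and $\gamma\to0$. Thus $\hat z_s$ is almost monotone, and Eq.~\eqref{hc} gives
\begin{equation}\label{rate}
\hat\cP_s/\cP_s\asymp G/F\asymp1/(F\epsilon)\qquad\text{at }\tau=1/k .
\end{equation}
If also $\int\epsilon^2dN<\infty$, then $F\asymp H^2$ by Eq.~\eqref{FH}, and the ratio is comparable to $1/|\dot H|$. For a plateau with $\epsilon\asymp N^{-2}$, for example, it diverges like $(\ln k)^2$.

\section{Application to the inflation epoch}\label{s7}

Take any orbit $\Gamma_g$, let inflation end at $N=0$, and put $\cN=-N$. Along the orbit,
\[
-G_N=2u(1-\delta)<2(1+2\delta^2)(1-\delta)<2 .
\]
At the end $G=u^2$ and $\beta=1/u$. If $u\ge\sqrt2$ there, then $\delta\le\sqrt2-1$, and $u<1+2\delta^2\le7-4\sqrt2<\sqrt2$, a contradiction. Hence $G<2(\cN+1)$ throughout. Eq.~\eqref{e2} also gives $u>1-\epsilon_2/2$. Since $\epsilon=u^2/G$, every isospectral history satisfies the exact inequality
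\begin{equation}\label{bound}
\epsilon>\frac{(1-\epsilon_2/2)^2}{2(\cN+1)}\qquad\text{whenever }\epsilon_2\le2 .
\end{equation}
It is asymptotically saturated on $\Gamma_\infty$.

The rest of this section is an illustration at lowest order in slow roll, and the theorems do not depend on it. At that order $\delta\simeq\epsilon$, and the standard formulae are \cite{dft}
\[
1-n_s\simeq2\epsilon+\epsilon_2,\qquad r\simeq16\epsilon,\qquad 1-\hat n_s\simeq2\epsilon_2,\qquad \hat r\simeq48\epsilon^2 .
\]
Planck finds $n_s=0.9649\pm0.0042$ \cite{planck}, and BICEP/Keck finds $r<0.036$ \cite{bk}.

With $\epsilon_2<0.04$ and $\cN\le60$, Eq.~\eqref{bound} gives $r>0.12$. Every isospectral inflaton that is slowly rolling on the observed scales is therefore excluded. Its mimic need not be. On $\Gamma_\infty$ the two models share $n_s\simeq1-2/\cN$, while $r\simeq8/\cN$ and $\hat r\simeq12/\cN^2$.

For a general slow-roll history, the same formulae give
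\[
1-\hat n_s\simeq2(1-n_s)-r/4,\qquad \hat r\simeq3r^2/16 .
\]
An inflaton with $n_s=0.965$ and $r<0.036$ thus has mimics with $\hat n_s\le0.94$ and $\hat r<2.5\times10^{-4}$. A good fit of the potential to the data is therefore not evidence for the reconstructed Lagrangian.

\section{Conclusions}\label{s8}

We extended $f(R)$ reconstruction from the expansion history to the expansion history together with the primordial spectra. The tensor spectrum can never be reproduced. The scalar spectrum can be reproduced exactly, by stable Lagrangians and up to the end of inflation, on one family of histories. The only member that is slowly rolling in the remote past pairs an asymptotically quadratic potential with an asymptotically Starobinsky Lagrangian. Under the hypothesis of Theorem \ref{t2}, every history with neither of the two asymptotic behaviours of this family gives scalar spectra that differ by an unbounded factor on large scales.

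The spectral results concern linear perturbations of flat backgrounds without radiation. Curvature and radiation were included only at the background level. Theorem \ref{t1} uses all wavenumbers and Theorem \ref{t2} uses the limit $k\to0$. Agreement on a finite band alone is not classified here.

\begin{thebibliography}{99}
\bibitem{guth} A. H. Guth, Phys. Rev. D 23 (1981) 347.
\bibitem{staro} A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.
\bibitem{dft} A. De Felice and S. Tsujikawa, Living Rev. Relativ. 13 (2010) 3, arXiv:1002.4928.
\bibitem{em} G. F. R. Ellis and M. S. Madsen, Class. Quantum Grav. 8 (1991) 667.
\bibitem{shs} Y.-S. Song, W. Hu and I. Sawicki, Phys. Rev. D 75 (2007) 044004.
\bibitem{nos} S. Nojiri, S. D. Odintsov and D. S\'aez-G\'omez, Phys. Lett. B 681 (2009) 74.
\bibitem{cgd} S. Carloni, R. Goswami and P. K. S. Dunsby, \emph{A new approach to reconstruction methods in $f(R)$ gravity}, arXiv:1005.1840.
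\bibitem{sna} H. Sami, J. Ntahompagaze and A. Abebe, \emph{Inflationary $f(R)$ cosmologies}, arXiv:1709.04860.
\bibitem{bow} D. J. Brooker, S. D. Odintsov and R. P. Woodard, \emph{Precision predictions for the primordial power spectra from $f(R)$ models of inflation}, arXiv:1606.05879.
\bibitem{ks} H. Khodabakhshi and F. Shojai, \emph{Jordan-frame dynamics of curvature inflation: a derivative expansion of the Friedmann constraint}, arXiv:2611.21662.
\bibitem{piva} M. Piva, \emph{Resummations in higher-curvature modifications of Starobinsky inflation}, arXiv:2611.13112.
\bibitem{hhj} S. Habib, K. Heitmann and G. Jungman, Phys. Rev. Lett. 94 (2005) 061303.
\bibitem{mh} J. Mastache and A. Hurtado, \emph{Inverse-scattering reconstruction of inflation from scalar and tensor primordial spectra}, arXiv:2606.06900.
\bibitem{teschl} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., AMS (2014), Chapter 9.
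\bibitem{mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser (1986).
\bibitem{rem} C. Remling, J. Funct. Anal. 196 (2002) 323.
\bibitem{wands} D. Wands, Phys. Rev. D 60 (1999) 023507.
\bibitem{planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A10.
\bibitem{bk} BICEP/Keck Collaboration, Phys. Rev. Lett. 127 (2021) 151301.
\end{thebibliography}

\end{document}
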